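\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathrm{GL}(2)}
\newcommand{\p}{\partial}

\title[A Direct Proof of $H$-Flatness]{Torsion-Free $\G$-Structures in Dimension Four:\\ A Direct Proof of $H$-Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kry\'nski and Mettler that every torsion-free $\G$-structure on a $4$-manifold is $H$-flat for a certain four-dimensional unipotent group $H\subset\mathrm{SL}(4,\R)$. It uses only the first structure equation, the Frobenius theorem and the Poincar\'e lemma. The same method gives the associated PDE system and a dispersionless Lax pair for it.
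\end{abstract}

\maketitle

\section{Introduction}

A $\G$-structure on a $4$-manifold identifies each tangent space with the space of real binary cubics, up to a linear substitution of the two variables. The perfect cubes then single out a twisted cubic in each projectivised tangent space. The structure is \textit{torsion-free} if some torsion-free affine connection preserves it. Such structures were studied by Bryant~\cite{Br}, who found among them connections whose holonomy is absent from Berger's list. He also showed that they arise locally on the solution spaces of certain fourth order ODEs; see \cite{DT,K10,K16} for further work on this correspondence.

Two local normal forms for torsion-free $\G$-structures appeared in 2016. Ferapontov--Kruglikov~\cite{FK} use six foliations by distinguished hypersurfaces to express the structure through two functions, which solve a second order system. Kry\'nski--Mettler~\cite{KM} show that the structure is \textit{$H$-flat}: it has local sections $h\,\d x$, where $x$ is a coordinate system and $h$ takes values in a fixed four-dimensional group $H$ of unipotent matrices. Their proof, the only earlier one known to us, has two substantial ingredients. One is Bryant's theorem that the structure comes from a fourth order ODE. The other is an explicit formula for the cone of cubes on the space of $3$-jets, which comes from the invariant theory of such ODEs and involves third derivatives of the right hand side of the equation.

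Here we prove the theorem of Kry\'nski and Mettler (Theorem~\ref{thm:main}) without either ingredient. The Frobenius theorem gives a section two of whose components are exact. Two coefficients of a polynomial identity, integrated by the Poincar\'e lemma, give the other two coordinates. A shear of the variables of the cubic then puts the coefficient matrix into $H$. No ODE is constructed and no curvature is computed.

The proof is complete at the end of Section~\ref{sec:main}. In Section~\ref{sec:int} we use the same identity to recover the companion result of~\cite{KM}, that $h$ is governed by a first order quasi-linear system with a dispersionless Lax pair.

\section{$G$-structures and $H$-flatness}

This section fixes the terminology, which is that of~\cite{KM}, and states the two classical facts that we need. All objects are of class $C^\infty$.

\subsection{Torsion-free $G$-structures}

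Let $M$ be an $n$-manifold and $G\subset\mathrm{GL}(n,\R)$ a closed subgroup with Lie algebra $\mathfrak g$. A \textit{$G$-structure} is a principal $G$-subbundle $\pi\colon\B\to M$ of the bundle of linear isomorphisms $q\colon T_pM\to\R^n$, on which $a\in G$ acts by $q\mapsto a^{-1}\circ q$. Its tautological form is $\omega_q=q\circ\pi'$. The components of $\omega$ are pointwise independent and vanish on the fibres of $\pi$. A local section $\eta$ of $\B$ is itself an $\R^n$-valued $1$-form, and $\eta^*\omega=\eta$. Multiplying $\eta$ by a $G$-valued function gives another section.

The structure is \textit{torsion-free} if
\begin{equation}\label{eq:first}
\d\omega=-\theta\wedge\omega
\end{equation}
for some principal connection $\theta$ on $\B$.

\subsection{$H$-flatness}

Given a closed subgroup $H\subset\mathrm{GL}(n,\R)$, the structure is \textit{$H$-flat} if near each point it has a section $h\,\d x$, with $x$ a system of local coordinates and $h$ an $H$-valued function.

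\subsection{Two classical facts}

We use the Frobenius theorem and the Poincar\'e lemma with parameters in the following forms.
\begin{itemize}
\item[(F)] Let $\sigma_1,\dots,\sigma_k$ be $1$-forms whose product $\Omega=\sigma_1\wedge\dots\wedge\sigma_k$ is nowhere zero. If $\d\sigma_i\wedge\Omega=0$ for all $i$, then locally the $\sigma_i$ have the same span as the differentials of $k$ functions.
\item[(P)] Let $u,v$ be functions with $\d u\wedge\d v$ nowhere zero. If a $1$-form $\sigma$ satisfies $\d\sigma\wedge\d u\wedge\d v=0$, that is, if it is closed on the level sets of $(u,v)$, then locally $\sigma=\d z+P\,\d u+Q\,\d v$ for some functions $z,P,Q$.
\end{itemize}
The hypothesis of (F) holds whenever $\d\Omega=\rho\wedge\Omega$ for a $1$-form $\rho$, as one sees by differentiating $\sigma_i\wedge\Omega=0$.

\section{$\G$-structures}\label{sec:main}

Let $\V_k$ be the space of real homogeneous polynomials of degree $k$ in two variables $s,t$. We identify $\V_3$ with $\R^4$ using the basis $s^3,s^2t,st^2,t^3$, so that an $\R^4$-valued $1$-form is written as
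$$
\eta=\eta_0\,s^3+\eta_1\,s^2t+\eta_2\,st^2+\eta_3\,t^3.
$$
The variables $s,t$ are formal, and $\d$ acts on the coefficients only. The invertible linear substitutions of $(s,t)$ form a subgroup $G_3\subset\mathrm{GL}(4,\R)$, and a \textit{$\G$-structure} on a $4$-manifold is a $G_3$-structure.

\begin{thm}[{Kry\'nski--Mettler~\cite[Theorem 3.1]{KM}}]\label{thm:main}
Let $H\subset\mathrm{SL}(4,\R)$ be the group of matrices
\begin{equation}\label{eq:H}
\begin{pmatrix}1&A&B&D\\0&1&A&C\\0&0&1&A\\0&0&0&1\end{pmatrix},\qquad A,B,C,D\in\R.
\end{equation}
Then every torsion-free $\G$-structure $\pi\colon\B\to M$ on a $4$-manifold is $H$-flat.
\end{thm}

\begin{proof}
The Lie algebra of $G_3$ is spanned by the operators $s\p_s$, $t\p_s$, $s\p_t$, $t\p_t$. Hence \eqref{eq:first} reads
\begin{equation}\label{eq:struc}
\d\omega=(\alpha s+\beta t)\wedge\p_s\omega+(\gamma s+\delta t)\wedge\p_t\omega,
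\end{equation}
where the $1$-forms $\alpha,\beta,\gamma,\delta$ are the components of $-\theta$ and so restrict to a coframing of each fibre. Taking the product with $\p_s\omega\wedge\p_t\omega$, we see that every local section $\eta$ of $\B$ satisfies
\begin{equation}\label{eq:key}
\d\eta\wedge\p_s\eta\wedge\p_t\eta=0.
\end{equation}
We work near a point $p\in M$ and shrink neighbourhoods as needed.

\smallskip
\textit{Step 1: a section with $\eta_2=\d x_2$ and $\eta_3=\d x_3$.} The coefficient of $t^3$ in \eqref{eq:struc} is
\begin{equation}\label{eq:top}
\d\omega_3=\beta\wedge\omega_2+3\,\delta\wedge\omega_3.
\end{equation}
Thus $\Omega=\d\omega_3\wedge\omega_3=\beta\wedge\omega_2\wedge\omega_3$ is nowhere zero, and
$$
\d\Omega=\d\omega_3\wedge\d\omega_3=6\,\delta\wedge\Omega.
$$
By (F), near a point $q\in\pi^{-1}(p)$ the forms $\beta,\omega_2,\omega_3$ have the same span as three differentials $\d u,\d v,\d w$. Since $\beta$ is nonzero on the tangent space of the fibre at $q$, so is one of these, say $\d w$. By the implicit function theorem there is a local section $\eta$ through $q$ along which $w$ is constant.

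Pull back by $\eta$, keeping the names $u,v$. The forms $\eta^*\beta,\eta_2,\eta_3$ all lie in the span of $\d u,\d v$. Hence the independent forms $\eta_2,\eta_3$ are a basis of this span, and $\d\eta_3\wedge\eta_3=\eta^*\Omega=0$. Obtaining $x_3$ from (F) applied to $\eta_3$, and taking for $x_2$ a suitable one of $u,v$, we have
$$
\d x_2=k\,\eta_2+l\,\eta_3,\qquad \d x_3=m\,\eta_3,
$$
with $k$ and $m$ nowhere zero. The substitution $(s,t)\mapsto(as,bs+ct)$ replaces $\eta_2$ by $ac^2\eta_2+3bc^2\eta_3$ and $\eta_3$ by $c^3\eta_3$. With $c=\sqrt[3]{m}$, $a=k/c^2$ and $b=l/(3c^2)$ it produces a section, again called $\eta$, with $\eta_2=\d x_2$ and $\eta_3=\d x_3$.

\smallskip
\textit{Step 2: the coordinates $x_1$ and $x_0$.} For this section we have, at $t=1$,
$$
\d\eta=s^2\,\d\eta_1+s^3\,\d\eta_0,\qquad
\p_s\eta\wedge\p_t\eta=3\,(\eta_2+2s\,\eta_1)\wedge\eta_3+O(s^2).
$$
The coefficients of $s^2$ and $s^3$ in \eqref{eq:key} therefore give
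\begin{align}
\d\eta_1\wedge\d x_2\wedge\d x_3&=0,\label{eq:c2}\\
\d\eta_0\wedge\d x_2\wedge\d x_3+2\,\d\eta_1\wedge\eta_1\wedge\d x_3&=0.\label{eq:c3}
\end{align}
By \eqref{eq:c2} and (P), there are functions $x_1,P,Q$ with
$$
\eta_1=\d x_1+P\,\d x_2+Q\,\d x_3.
$$
Then $\d\eta_1\wedge\eta_1\wedge\d x_3=-\d P\wedge\d x_1\wedge\d x_2\wedge\d x_3$, so that \eqref{eq:c3} becomes
$$
\d(\eta_0-2P\,\d x_1)\wedge\d x_2\wedge\d x_3=0.
$$
By (P) again, there are functions $x_0,R,S$ with
$$
\eta_0=\d x_0+2P\,\d x_1+R\,\d x_2+S\,\d x_3.
$$
Since $\d x_0\wedge\dots\wedge\d x_3=\eta_0\wedge\dots\wedge\eta_3\neq0$, the functions $x=(x_0,\dots,x_3)$ are coordinates near $p$.

\smallskip
\textit{Step 3: a shear.} The substitution $(s,t)\mapsto(s,t+Ps)$ turns $\eta$ into the section $h\,\d x$, where
$$
h=\begin{pmatrix}1&P&P^2&P^3\\0&1&2P&3P^2\\0&0&1&3P\\0&0&0&1\end{pmatrix}
\begin{pmatrix}1&2P&R&S\\0&1&P&Q\\0&0&1&0\\0&0&0&1\end{pmatrix}.
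$$
When unipotent upper triangular matrices are multiplied, the entries just above the diagonal add. For $h$ all three of them equal $3P$, so $h$ takes values in $H$.
\end{proof}

\begin{rmk}
Several ingredients of this proof are known. The use of polynomial-valued forms and the Frobenius system of Step~1 go back to Bryant~\cite{Br}; the local leaf space of that system is his contact $3$-manifold. Identity \eqref{eq:key} is dual to the Lie bracket criterion for torsion-freeness quoted in \cite[\S4]{KM}. A flag of integrable distributions like the one in Steps~1 and~2 occurs in \cite[\S3]{K16}, where it serves to construct the ODE. Coordinates adapted to distinguished foliations are used in \cite[Theorem~1]{FK} and are a familiar tool in self-dual geometry, see~\cite{Pl,DFK}. What we add is the observation that once $\eta_2$ and $\eta_3$ are exact, the two lowest coefficients of \eqref{eq:key} can be integrated at sight and already force the group $H$.
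\end{rmk}

\section{Integrability}\label{sec:int}

We now determine which maps $h$ occur in Theorem~\ref{thm:main}. This gives a version of \cite[Theorem~4.1]{KM} with a shifted spectral parameter. Let $U\subset\R^4$ be open and let $h\colon U\to H$ have entries $A,B,C,D$ as in \eqref{eq:H}. On $U\times\R$, with $\mu$ the coordinate on the second factor and $\p_i=\p/\p x_i$, put
\begin{gather*}
f=B+\mu(\mu-A),\qquad g=D+C(\mu-A)+\mu(\mu-A)^2,\\
X_1=\p_1-\mu\,\p_0,\qquad X_2=\p_2-f\,\p_0,\qquad X_3=\p_3-g\,\p_0.
\end{gather*}
We write $f_\mu,g_\mu$ for the derivatives with respect to $\mu$.

\begin{thm}\label{thm:lax}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The $\G$-structure on $U$ with section $\eta=h\,\d x$ is torsion-free.
\item[(ii)] The function $E=X_2(g)-X_3(f)+g_\mu X_1(f)-f_\mu X_1(g)$ vanishes identically.
\item[(iii)] $[L_0,L_1]=0$, where
$$
L_0=X_3-g_\mu X_1+X_1(g)\,\p_\mu,\qquad L_1=X_2-f_\mu X_1+X_1(f)\,\p_\mu.
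$$
\end{itemize}
\end{thm}

\begin{rmk}
The function $E$ is a polynomial in $\mu$ of degree at most four, and the coefficient of $\mu^4$ is $(2-1+3-4)\,\p_0A=0$. So (ii) consists of four first order quasi-linear equations for $A,B,C,D$. Expanding $E$ in powers of $\mu-A$ gives, up to signs, the four equations listed in \cite[Theorem~4.1]{KM}.
\end{rmk}

\begin{rmk}
The fields $L_0,L_1$ form a contact Lax pair in the sense of Sergyeyev~\cite{Se}, and the equivalence of (ii) and (iii) is a case of his Theorem~1. Since $f=\mu^2-A\mu+B$ and $g=\mu^3-2A\mu^2+\cdots$, the pair is the member $m=1$, $n=2$ of his polynomial family. By Theorem~\ref{thm:main}, this member describes locally all torsion-free $\G$-structures in dimension four.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
We know that (i) implies \eqref{eq:key}, and we begin with the converse. It amounts to Bryant's identification~\cite{Br} of the torsion with a binary form of degree seven. Let $\Lambda^k$ be the space of $k$-forms at a point of $U$, abbreviate $\eta_{ij}=\eta_i\wedge\eta_j$, and put
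$$
W=\tfrac13\,\p_s\eta\wedge\p_t\eta
=\eta_{01}s^4+2\eta_{02}s^3t+(3\eta_{03}+\eta_{12})s^2t^2+2\eta_{13}st^3+\eta_{23}t^4.
$$
Consider the linear maps
$$
(\V_1\otimes\Lambda^1)^{\oplus2}\longrightarrow\V_3\otimes\Lambda^2\longrightarrow\V_7\otimes\Lambda^4
$$
given by $(\xi,\zeta)\mapsto\xi\wedge\p_s\eta+\zeta\wedge\p_t\eta$ and $T\mapsto T\wedge W$. Their composition is zero. The second is onto, because the five coefficients of $W$ are linearly independent.

The first map is injective. Indeed, an element of its kernel satisfies $\xi\wedge W=\zeta\wedge W=0$. The coefficients of $s^5$ and $t^5$ in $\xi\wedge W$ show that
$$
\xi=(a_0\eta_0+a_1\eta_1)s+(a_2\eta_2+a_3\eta_3)t
$$
for some numbers $a_i$. Those of $st^4$ and $s^4t$ then give $a_0=a_3=0$, $a_1=2a_2$ and $a_2=2a_1$. So $\xi=0$, and likewise $\zeta=0$.

The three spaces have dimensions $16$, $24$ and $8$, so the sequence is exact. Hence \eqref{eq:key} implies $\d\eta=\xi\wedge\p_s\eta+\zeta\wedge\p_t\eta$ for unique, and therefore smooth, $\xi$ and $\zeta$. In other words $\d\eta=-\vartheta\wedge\eta$, where $\vartheta$ takes values in the Lie algebra of $G_3$. In the trivialisation $U\times G_3$ defined by $\eta$, with fibre coordinate $a$, we have $\omega=a^{-1}\eta$, and the connection $\theta=a^{-1}\vartheta a+a^{-1}\d a$ satisfies \eqref{eq:first}. Thus (i) is equivalent to \eqref{eq:key}.

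Next, consider on $U\times\R$ the $1$-forms
\begin{align*}
\sigma_0&=\d x_0+\mu\,\d x_1+f\,\d x_2+g\,\d x_3,\\
\sigma_1&=\d x_1+f_\mu\,\d x_2+g_\mu\,\d x_3,\\
\sigma_2&=\d\mu-X_1(f)\,\d x_2-X_1(g)\,\d x_3,
\end{align*}
whose common kernel is spanned by $L_0$ and $L_1$. Every function $\varphi$ satisfies $\d\varphi\equiv\varphi_\mu\,\d\mu+\sum_{i=1}^3X_i(\varphi)\,\d x_i$ modulo $\sigma_0$. Applying this to $f$ and $g$ gives
\begin{equation}\label{eq:E}
\d\sigma_0\equiv\sigma_2\wedge\sigma_1+E\,\d x_2\wedge\d x_3\mod\sigma_0.
\end{equation}
With $\lambda=\mu-A$, the values of $\eta$, $\p_t\eta$, $\p_s\eta$ and $\d\eta$ at $(s,t)=(1,\lambda)$ are $\sigma_0$, $\sigma_1$, $3\sigma_0-\lambda\sigma_1$ and $\d\sigma_0-\d\lambda\wedge\sigma_1$, respectively. The value there of the left hand side of \eqref{eq:key} is therefore
$$
3\,\d\sigma_0\wedge\sigma_0\wedge\sigma_1=3E\,\d x_0\wedge\d x_1\wedge\d x_2\wedge\d x_3.
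$$
This proves that (i) and (ii) are equivalent.

Finally, \eqref{eq:E} gives $\sigma_0([L_0,L_1])=-\d\sigma_0(L_0,L_1)=E$, so (iii) implies (ii). If $E=0$, then \eqref{eq:E} has the same shape as \eqref{eq:top}, and the computation following \eqref{eq:top} shows that (F) applies to $\sigma_0,\sigma_1,\sigma_2$. Hence $[L_0,L_1]$ is a linear combination of $L_0$ and $L_1$. It has no $\p_2$ or $\p_3$ component, so it vanishes.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Br} R.~L. Bryant, \textit{Two exotic holonomies in dimension four, path geometries, and twistor theory}, Proc. Sympos. Pure Math. \textbf{53}, Amer. Math. Soc., 1991, 33--88.

\bibitem{DFK} M.~Dunajski, E.~V. Ferapontov and B.~Kruglikov, \textit{On the Einstein--Weyl and conformal self-duality equations}, arXiv:1406.0018.

\bibitem{DT} M.~Dunajski and P.~Tod, \textit{Paraconformal geometry of $n$th order ODEs, and exotic holonomy in dimension four}, arXiv:math/0502524.

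\bibitem{FK} E.~V. Ferapontov and B.~Kruglikov, \textit{Dispersionless integrable hierarchies and $\mathrm{GL}(2,\R)$ geometry}, arXiv:1607.01966.

\bibitem{K10} W.~Kry\'nski, \textit{Paraconformal structures and differential equations}, Differential Geom. Appl. \textbf{28} (2010), 523--531.

\bibitem{K16} W.~Kry\'nski, \textit{Paraconformal structures, ordinary differential equations and totally geodesic manifolds}, arXiv:1310.6855.

\bibitem{KM} W.~Kry\'nski and T.~Mettler, \textit{$\G$-structures in dimension four, $H$-flatness and integrability}, arXiv:1611.08228. Numbering refers to the version of November 2016.

\bibitem{Pl} J.~F. Pleba\'nski, \textit{Some solutions of complex Einstein equations}, J. Math. Phys. \textbf{16} (1975), 2395--2402.

\bibitem{Se} A.~Sergyeyev, \textit{New integrable $(3+1)$-dimensional systems and contact geometry}, Lett. Math. Phys. \textbf{108} (2018), 359--376; arXiv:1401.2122.

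\end{thebibliography}

\end{document}
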